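\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\FH}{\mathcal{F}\dot{H}^{1/2}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Sp}{\mathcal{S}_+}
\newcommand{\Bp}{\mathcal{B}_+}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title[Finiteness of the scattering threshold]{Finiteness of the scattering threshold for a mass-subcritical nonlinear Schr\"odinger system}
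\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the three-dimensional quadratic Schr\"odinger system in the scaling critical weighted space. Hamano and Masaki attached to each second component $v_0$ a scattering threshold $\ell_{v_0}$ for the first component, and asked whether $v_0=0$ forces scattering. We show that it does not, and that $\ell_{v_0}$ is bounded by one absolute constant for all $v_0$ in the critical space. In particular, a minimizer to $\ell_0$ exists unconditionally. We also prove a dichotomy for arbitrary data: the $L^3$-norm of the solution either stays away from zero or decays polynomially in the mean, and the first case is stable. Every minimal non-scattering solution falls into the second case.
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the system
\begin{equation}\tag{NLS}\label{NLS}
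\begin{cases}
i\partial_tu+\Delta u=-2v\bar u,\\
i\partial_tv+\frac12\Delta v=-u^2,
\end{cases}
\qquad (t,x)\in\R\times\R^3,
\end{equation}
with initial data $(u_0,v_0)$ in
\[
\X:=\FH\times\FH,\qquad \norm{f}_{\FH}:=\norm{|x|^{1/2}f}_{L^2(\R^3)}.
\]
The norm of $\X$ is invariant under the scaling $f_{\{\lambda\}}(x):=\lambda^2f(\lambda x)$, which is a symmetry of the problem. Put $Z=(u,v)$ and $A=\diag(\Delta,\frac12\Delta)$. As in \cite{HM}, a solution is a function such that $e^{-itA}Z(t)$ is continuous in $\X$ and the Duhamel formula holds. It \emph{scatters forward in time} if it exists for all $t\ge0$ and $e^{-itA}Z(t)$ converges in $\X$ as $t\to\infty$. The set of the data of such solutions is denoted by $\Sp$. The mass and the energy are $M[Z]=\int(|u|^2+2|v|^2)\,dx$ and $E[Z]=K[Z]-2P[Z]$, where
\[
K[Z]:=\int\Big(|\nabla u|^2+\frac12|\nabla v|^2\Big)dx,\qquad P[Z]:=\Re\int u^2\bar v\,dx .
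\]
Neither of them need be finite on $\X$.

\subsection{Threshold levels}
Every pair $(0,e^{\frac12it\Delta}v_0)$ is a scattering solution. For this reason Hamano and Masaki \cite{HM} measured the size of the data by $u_0$ alone, and introduced
\[
\ell_{v_0}:=\inf\{\norm{u_0}_{\FH}:(u_0,v_0)\notin\Sp\}\in(0,\infty].
\]
They also considered $\ell_{v_0}^\dagger$, the supremum of those $\ell$ for which the solutions with $v(0)=v_0$ and $\norm{u(0)}_{\FH}\le\ell$ are uniformly bounded in the space-time norm $W([0,T_{\max}))$ of Subsection \ref{ss:local}. Their main results contain the following.

\begin{theorem}[{\cite[Theorems 1.6--1.8]{HM}}]\label{T:HM}
For every $v_0\in\FH$, $\ell^\dagger_{v_0}=\min(\ell_0,\ell_{v_0})$. If $\ell_0<\infty$, then $\ell_0$ is attained. If $\ell_{v_0}<\ell_0$, then $\ell_{v_0}$ is attained.
\end{theorem}

For the single equation, minimal non-scattering solutions had been constructed by Masaki \cite{Mas15,Mas17}. There the ground state shows that the threshold is finite. For the system, finiteness is a problem in itself. It is obtained in \cite{HM} from $E\le0$, for those $v_0\in H^1\cap\FH$ such that $-\Delta-2\Re(e^{i\theta}v_0)$ has a negative eigenvalue for some $\theta$, and for large multiples of a fixed nonzero $v_0\in H^1\cap\FH$, with the bound $\ell_{cv_0}\lesssim_{v_0}c^{1/2}$. This argument does not reach small or rough $v_0$. When $v_0=0$, the energy of any nontrivial datum is positive, and \cite[Question 1]{HM} asks whether all these solutions scatter, that is, whether $\ell_0=\infty$. We are not aware of later work on this question.

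\subsection{Main results}
We use a property stronger than the failure of scattering. Let
\[
\Bp:=\Big\{Z(0)\in\X:\ Z\text{ exists for all }t\ge0\text{ and }\liminf_{t\to\infty}\norm{Z(t)}_{L^3}>0\Big\}.
\]
A scattering solution obeys $\norm{Z(t)}_{L^3}\lesssim t^{-1/2}$, so $\Bp\cap\Sp=\emptyset$. Our first theorem answers the above question in the negative and gives the finiteness of the threshold for every $v_0$.

\begin{theorem}[Uniform finiteness]\label{T:finite}
There exists a real-valued $u_*\in C_c^\infty(\R^3)$ with the following properties.
\begin{enumerate}
\item $(u_*,0)\in\Bp$.
\item For every $v_0\in\FH$, we have $((u_*)_{\{\lambda\}},v_0)\in\Bp$ for all sufficiently small $\lambda>0$.
\end{enumerate}
In particular,
\[
\sup_{v_0\in\FH}\ell_{v_0}\le\norm{u_*}_{\FH}<\infty .
\]
\end{theorem}

The proof relies on our second theorem, in which no smallness, regularity, or symmetry is assumed. Throughout the paper $\alpha:=1/96$. We do not expect this value to be optimal.

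\begin{theorem}[Dichotomy]\label{T:dich}
Every solution with data in $\X$ exists for all $t\ge0$. Either $Z(0)\in\Bp$, or
\begin{equation}\label{E:decay}
\frac1T\int_T^{2T}\norm{Z(t)}_{L^3}^4\,dt\lesssim_Z T^{-\alpha}\qquad\text{for all }T\ge1.
\end{equation}
The set $\Bp$ is open in $\X$, and it contains all data in $\X\cap(H^1)^2$ with $E<0$.
\end{theorem}

Together, the two theorems remove the finiteness hypothesis from Theorem \ref{T:HM} and describe the large time behavior of the minimizers.

\begin{corollary}\label{C:min}\
\begin{enumerate}
\item $\ell_0$ is finite and attained, and $\ell^\dagger_{v_0}\le\ell_0<\infty$ for all $v_0\in\FH$.
\item For any $v_0\in\FH$, every minimizer to $\ell_{v_0}$ exists for all $t\ge0$ and satisfies \eqref{E:decay}, although it does not scatter.
\item For every $v_0\in\FH$ there is $u_0\in C_c^\infty$ with $\norm{u_0}_{\FH}\le\norm{u_*}_{\FH}$ such that the solution with data $(u_0,v_0)$ satisfies \eqref{E:decay} and does not scatter.
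\end{enumerate}
\end{corollary}

It was observed in \cite{HM} that a ground state is not a minimizer. By (2), a minimizer cannot even contain a soliton as a part.

\begin{remark}
We do not decide whether $\ell_{v_0}$ is attained for every $v_0\ne0$, nor whether $\ell_{v_0}>\ell_0$ can happen. The proof of Theorem \ref{T:finite} gives
\[
\ell_0\le\sup_{v_0}\ell_{v_0}\le\inf\{\norm{u_0}_{\FH}:(u_0,0)\in\Bp\}.
\]
If the two ends are equal, then $\ell_{v_0}=\ell^\dagger_{v_0}$ for all $v_0$.
\end{remark}

\subsection{Method and related works}
Two beams $ae^{\pm inx_1}$ in the first component create the term $a^2n^{-2}(1-e^{-2in^2t})$ in the second. If $a\sim n$, a slowly varying part of size one remains after the beams have left. Such a high-to-low frequency transfer is familiar from ill-posedness theory; see Bejenaru--Tao \cite{BT} and Iwabuchi--Ogawa \cite{IO}, and \cite{CDS} for multiphase geometric optics. Here the beams are large and must be controlled for all time. We give them an anisotropic quadratic phase, so that they disperse in time $1/n$ without focusing at a point. Repeating the operation finitely many times, we imitate data of negative energy.

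It remains to see that the bound state so created survives. The conserved energy is of no direct use, because it is huge for the beams and infinite for general $v_0$. We show instead that a regularized pseudo-conformal energy, divided by $t^2$, is almost nonincreasing. The pseudo-conformal transform is a classical tool; see \cite{CW}, and \cite{HOT} for this system. The regularization combines a frequency splitting in the manner of Bourgain \cite{Bou} with a normal form in the manner of Shatah \cite{Sha}. The monotonicity comes from a virial inequality with a periodic weight, which is translated at each time so that its non-convex part avoids the mass. Weights adapted to clusters go back to Graf \cite{Graf}, and translated virial weights are used by Dodson--Murphy \cite{DM}.

For single mass-subcritical equations, scattering is known to follow from a uniform bound on a weighted norm \cite{KMMV,BFGV}. For an intercritical equation in high dimensions, Jia \cite{Jia} proves scattering outside finitely many narrow cones. These results are of a different kind and are not used below.

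\smallskip
Section \ref{S:pre} fixes notation and recalls the local theory. The virial inequality is shown in Section \ref{S:virial} and is applied in Section \ref{S:pers} to obtain our key estimate. Theorem \ref{T:dich} is proved in Section \ref{S:dich}. We construct the beams in Section \ref{S:beams}, and prove Theorem \ref{T:finite} and Corollary \ref{C:min} in Section \ref{S:final}.

\section{Preliminary}\label{S:pre}

\subsection{Notations}
Functions are $\mathbb C^2$-valued unless the context says otherwise, and $f=(f^1,f^2)$ denotes the components. We write $\norm{f}_p$ for the $L^p(\R^3)$-norm, $(\cdot,\cdot)$ for the real inner product of $L^2$, and $\norm{f}_{\mathcal FH^s}=\norm{\langle x\rangle^sf}_2$. The spectrum of $f$ is the support of $\hat f$. For dyadic $N$, the Littlewood--Paley pieces $f_N$ and $f_{\le N}$ have spectra in $\{N/2\le|\xi|\le2N\}$ and $\{|\xi|\le2N\}$, and $f_{>N}=f-f_{\le N}$. Set
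\[
\D:=\partial_t-iA,\qquad B(f,g):=(f^2\overline{g^1}+g^2\overline{f^1},\ f^1g^1),\qquad Q(f):=B(f,f).
\]
Then $B$ is symmetric and real-bilinear, and \eqref{NLS} reads $\D Z=iQ(Z)$. We freely use the Strichartz estimates, including the endpoint $L^2_tL^6_x$ \cite{KT}.

\subsection{The Galilean operator and the pseudo-conformal transform}
Let
\[
\mathcal M(t):=\diag(e^{i|x|^2/4t},e^{i|x|^2/2t}),\qquad J:=\diag(t\nabla-\tfrac i2x,\ t\nabla-ix)=t\mathcal M\nabla\mathcal M^{-1}.
\]
The operator $J$ commutes with $\D$, and
\begin{equation}\label{E:Leib}
JB(f,g)=B(Jf,g)+B(f,Jg).
\end{equation}
We put $\norm{f}_{p,J}:=\norm f_p+\norm{Jf}_p$, so that $\norm{f(t)}_{2,J}\sim\norm{e^{-itA}f(t)}_{\mathcal FH^1}$.

For $T>0$ and $t\in[T,2T]$, let $s=T-T^2/t\in[0,T/2]$ and
\[
\kappa(s):=(t/T)^{1/2}=(1-s/T)^{-1/2},\qquad f^T(s,y):=\kappa^3\,[\mathcal M(t)^{-1}f(t)](\kappa^2y).
\]
Note that $1\le\kappa\le\sqrt2$ and $\kappa'=\kappa^3/2T$. This transform preserves the $L^2$-norm, and
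\begin{equation}\label{E:pc}
\D(f^T)=\kappa^4(\D f)^T,\qquad B(f,g)^T=\kappa^{-3}B(f^T,g^T),\qquad \nabla(f^T)=T^{-1}(Jf)^T.
\end{equation}
It maps $e^{itA}\varphi$ to a free solution whose Fourier transform has the componentwise modulus
\begin{equation}\label{E:modulus}
\big((2T)^{3/2}|\varphi^1(-2T\xi)|,\ T^{3/2}|\varphi^2(-T\xi)|\big).
\end{equation}
Taking $T=t$, we get two consequences. First, by the embedding $\dot H^{1/2}\subset L^3$,
\begin{equation}\label{E:L3}
\norm{e^{itA}\varphi}_3\lesssim t^{-1/2}\norm\varphi_\X .
\end{equation}
Second, since spectra add under multiplication,
\begin{equation}\label{E:supp}
\operatorname{supp}\varphi\subset\{|x|\le R\}\ \Longrightarrow\ \operatorname{supp}e^{-itA}Q(e^{itA}\varphi)\subset\{|x|\le3R\}.
\end{equation}

\subsection{Local theory}\label{ss:local}
For $j=1,2$ and a scalar function $f$, let $\norm f_{W_j(I)}$ and $\norm f_{N_j(I)}$ be the norms of $e^{it\Delta/j}|x|^{1/2}e^{-it\Delta/j}f$ in $L^{6,2}_t(I;L^{18/7}_x)$ and in $L^{6/5,2}_t(I;L^{18/11}_x)$, respectively. Put $W=W_1\times W_2$ and $S(I)=L^{3/2,2}_t(I;L^{9/2}_x)$. The norm of $W$ is scaling invariant.

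\begin{proposition}[{\cite[Sections 2 and 3]{HM}}]\label{P:local}\
\begin{enumerate}
\item Any datum in $\X$ has a maximal solution, which lies in $W\subset S$ on compact subintervals of its lifespan. Solutions of the integral equation are unique in $S$.
\item $\norm{e^{itA}\varphi}_{W(\R)}\lesssim\norm\varphi_\X$, and $\norm{v\bar u}_{N_1(I)}\lesssim\norm u_{W_1(I)}\norm v_{W_2(I)}$.
\item A solution scatters forward in time if and only if its $S$-norm on $[\tau,T_{\max})$ is finite for some $\tau$. The same holds with $W$ in place of $S$.
\item Let $I\ni0$, $\norm{\widetilde Z}_{W(I)}\le\Gamma$, and
\[
\norm{Z(0)-\widetilde Z(0)}_\X+\norm{\D\widetilde Z-iQ(\widetilde Z)}_{N_1(I)\times N_2(I)}\le\varepsilon.
\]
If $\varepsilon\le\varepsilon_1(\Gamma)$, then the solution $Z$ exists on $I$, and
\[
\norm{Z-\widetilde Z}_{W(I)}+\sup_I\norm{e^{-itA}(Z-\widetilde Z)}_\X\lesssim_\Gamma\varepsilon.
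\]
\item For data in $\X\cap(H^1)^2$, the solution is global and conserves $E$.
\end{enumerate}
\end{proposition}

By (3) and (4), $\Sp$ is open. We will often subtract an approximate solution $w$. If $e:=iQ(w)-\D w$, then $Z=w+f$ solves \eqref{NLS} exactly when
\begin{equation}\label{E:f}
\D f=iQ(f)+2iB(w,f)+e .
\end{equation}

\begin{lemma}\label{L:L2}
Let $I=[t_0,t_1]$ and $\norm w_{L^1(I;L^\infty)}+\norm e_{L^1(I;L^2)}+\norm{f(t_0)}_2\le\Gamma$. Then \eqref{E:f} has a unique solution in $C(I;L^2)\cap L^2(I;L^6)$, which depends continuously on $f(t_0)$. It satisfies
\[
\norm f_{L^\infty(I;L^2)}+\norm f_{L^2(I';L^6)}\lesssim_\Gamma1\qquad\text{for all intervals }I'\subset I,\ |I'|\le1.
\]
If the hypothesis also holds for $Jw$, $Je$, and $Jf(t_0)$, then $Jf\in C(I;L^2)$, with norm $\lesssim_{\Gamma,|I|}1$.
\end{lemma}

\begin{proof}
This is the argument of Tsutsumi \cite{Tsu}. The pair $(8/3,4)$ is admissible, and
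\begin{equation}\label{E:BL2}
\norm{B(f,g)}_{L^{4/3}_tL^2_x}\lesssim\norm f_{L^{8/3}_tL^4_x}\norm g_{L^{8/3}_tL^4_x}.
\end{equation}
Hence the contraction principle applies on intervals on which the length and the $L^1L^\infty$-norm of $w$ are small in terms of $\Gamma$ and the mass. The term $iQ(f)$ conserves the mass, so $|\frac d{dt}M[f]|\lesssim\norm w_\infty M[f]+\norm e_2M[f]^{1/2}$, and Gronwall's inequality bounds the mass on $I$. By \eqref{E:Leib}, $Jf$ solves a linear equation, to which the same estimates apply.
\end{proof}

Since $(12/5,9/2)$ is admissible, $f\in S(I)$. Thus, when $w\in S(I)$, the function $w+f$ coincides with the solution of Proposition \ref{P:local} that has the same value at $t_0$.

\subsection{A normal form}
Let $\xi$ and $\xi'$ be the frequencies of $f$ and $g$. We define $\Theta(f,g)$ by inserting into the three products $f^2\overline{g^1}$, $g^2\overline{f^1}$, and $f^1g^1$ of $B(f,g)$ the bilinear Fourier multipliers
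\[
\frac2{|\xi-2\xi'|^2},\qquad \frac2{|\xi'-2\xi|^2},\qquad\text{and}\qquad\frac{-2}{|\xi-\xi'|^2},
\]
respectively. We use it only where the denominators stay away from zero. The identities
\[
-\tfrac12|\xi|^2+|\xi'|^2+|\xi-\xi'|^2=\tfrac12|\xi-2\xi'|^2,\qquad -|\xi|^2-|\xi'|^2+\tfrac12|\xi+\xi'|^2=-\tfrac12|\xi-\xi'|^2
\]
show that
\begin{equation}\label{E:NF}
\D\Theta(f,g)=iB(f,g)+\Theta(\D f,g)+\Theta(f,\D g).
\end{equation}
Let $n\gtrsim1$. Suppose that, for each of the three products, $(\xi,\xi')/n$ lies in a fixed compact set on which the denominator does not vanish. Then, up to complex conjugation of a factor, each term of $\Theta(f,g)$ has the form
\begin{equation}\label{E:kernel}
n^{-2}\iint k(y,y')f^j(x-y/n)g^l(x-y'/n)\,dy\,dy'
\end{equation}
with a fixed Schwartz function $k$. Therefore, for $1/p=1/p_1+1/p_2$,
\begin{equation}\label{E:Theta}
\norm{\Theta(f,g)}_p\lesssim n^{-2}\norm f_{p_1}\norm g_{p_2},\qquad \norm{\Theta(f,g)}_{p,J}\lesssim n^{-2}\norm f_{p_1,J}\norm g_{p_2,J}.
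\end{equation}
For the second bound, note that $J$ acts on \eqref{E:kernel} by the Leibniz rule, up to a term in which $k$ is multiplied by a linear function of $(y,y')/n$.

\section{An averaged virial inequality}\label{S:virial}

The next lemma says that the virial functional is almost nonnegative on average. No spatial decay is required.

\begin{lemma}\label{L:virial}
Let $T\ge1$ and $I=[0,T/2]$. Let $z\in C(I;H^1)$ solve $\D z=i\kappa Q(z)+F$, and assume that
\[
\norm z_{L^\infty(I;H^1)}+T^{-1/2}\norm z_{L^2(I;W^{1,6})}+T^{1/4}\norm F_{L^1(I;L^2)}\le\Gamma .
\]
Then, for any $[s_1,s_2]\subset I$,
\[
\frac1T\int_{s_1}^{s_2}\kappa^{-2}\Big(K[z]-\frac32\kappa P[z]\Big)ds\ge-C(\Gamma)\,T^{-\alpha}.
\]
\end{lemma}

\begin{proof}
The integrand is bounded, so we may assume that $T$ is large. Put $d=T^{11/12}$ and $\delta=T^{5/6}$. Take a nonnegative $\chi\in C_c^\infty((-1,1))$ with integral one, and set
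\[
\omega(x):=\frac d\delta\sum_{j\in\mathbb Z}\chi\Big(\frac{x-jd}\delta\Big),\qquad x\in\R.
\]
As $\omega$ has mean one, there is a $d$-periodic function $a$ such that $a''=1-\omega$ and
\[
|a|\lesssim d^2,\qquad|a'|\lesssim d,\qquad|a''|\lesssim d/\delta,\qquad|a''''|\lesssim d/\delta^3.
\]

Write $z=(u,v)$ and fix $k\in\{1,2,3\}$. For $\sigma\in\R$, define
\[
V(s,\sigma):=\int a(y_k-\sigma)(|u|^2+2|v|^2)\,dy,\qquad \tau_k:=2|\partial_ku|^2+|\partial_kv|^2-\kappa\Re(u^2\bar v).
\]
Below, $a$, $\omega$, and their derivatives are evaluated at $y_k-\sigma$. The local conservation laws of mass and momentum give
\begin{align*}
\partial_sV&=2\int a'\Im(\bar u\partial_ku+\bar v\partial_kv)\,dy+\varepsilon_1,\\
\partial_s\,2\int a'\Im(\bar u\partial_ku+\bar v\partial_kv)\,dy&=2\int a''\tau_k\,dy-\int a''''\Big(|u|^2+\frac12|v|^2\Big)dy+\varepsilon_2 .
\end{align*}
Here $\varepsilon_1$ and $\varepsilon_2$ are the contributions of $F$. We have $|\varepsilon_1|\lesssim d^2\norm F_2$ and, after an integration by parts, $|\varepsilon_2|\lesssim d\norm F_2$. Let
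\[
\widetilde V:=V-\int_0^s\varepsilon_1\,ds'-\int_0^s(s-s')\varepsilon_2\,ds',\qquad G(s):=\min_{\sigma\in\R}\widetilde V(s,\sigma).
\]
Then $|\widetilde V-V|\lesssim(d^2+Td)T^{-1/4}\lesssim\delta^2$ and $|G|\lesssim d^2$. Moreover, $\widetilde V$ is $C^2$ in $s$, its second derivative is bounded, and
\begin{equation}\label{E:Vss}
\partial_s^2\widetilde V\le2\int\tau_k\,dy+C\int\omega|z|^3dy+Cd/\delta^3,
\end{equation}
because $\omega\ge0$.

Fix $s$, and let $\sigma$ be a minimum point. We claim that the set $\Sigma:=\{y:\operatorname{dist}(y_k-\sigma,d\mathbb Z)\le2\delta\}$ carries little mass. Indeed,
\[
a(x+4\delta)+a(x-4\delta)-2a(x)=16\delta^2-\int(4\delta-|x'|)_+\,\omega(x+x')\,dx',
\]
and the last integral is at least $\delta d$ if $\operatorname{dist}(x,d\mathbb Z)\le2\delta$. Hence
\[
0\le\widetilde V(s,\sigma+4\delta)+\widetilde V(s,\sigma-4\delta)-2\widetilde V(s,\sigma)\le C\delta^2-\delta d\int_\Sigma|z|^2dy ,
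\]
that is, $\int_\Sigma|z|^2dy\lesssim\delta/d$. Any unit ball $\mathsf B$ centered in the support of $\omega(y_k-\sigma)$ lies in $\Sigma$, and $\norm z_{L^\infty(\mathsf B)}\lesssim\norm z_{L^2(\mathsf B)}^{1/4}\norm z_{W^{1,6}}^{3/4}$. Since $\omega\lesssim d/\delta$, we obtain
\begin{equation}\label{E:layer}
\int\omega|z|^3dy\lesssim(\delta/d)^{1/8}\norm z_{W^{1,6}}^{3/4}=T^{-\alpha}\norm z_{W^{1,6}}^{3/4}.
\end{equation}

The function $G$ is semiconcave, being a minimum of functions with uniformly bounded second derivatives. So its distributional second derivative is a measure with nonpositive singular part. At almost every $s$, its density is at most $\partial_s^2\widetilde V(s,\sigma)$ with a minimum point $\sigma$, because $\widetilde V(\cdot,\sigma)$ touches $G$ from above. Thus \eqref{E:Vss} and \eqref{E:layer} imply, for any nonnegative $\eta\in C_c^\infty((0,T/2))$,
\[
-Cd^2\norm{\eta''}_{L^1}\le\int\eta''G\,ds\le2\iint\eta\,\tau_k\,dy\,ds+C\norm\eta_{L^\infty}T^{1-\alpha}.
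\]
We sum over $k$, using $\sum_k\int\tau_k\,dy=2K[z]-3\kappa P[z]$.

If $s_2-s_1\le4d$, the lemma is trivial. Otherwise take $\eta=T^{-1}\kappa^{-2}\eta_0$, where $\eta_0$ is a standard cut-off supported in $(s_1,s_2)$ and equal to one on $[s_1+d,s_2-d]$. Then $d^2\norm{\eta''}_{L^1}\lesssim d/T$, and replacing $\eta_0$ by $\mathbf 1_{[s_1,s_2]}$ costs $O(d/T)$. As $d/T\le T^{-\alpha}$, the proof is complete.
\end{proof}

\section{Persistence of the $L^3$-norm}\label{S:pers}

The following is our key estimate. It is essential that the constant depends only on $\Gamma$.

\begin{proposition}\label{P:key}
Let $w$ be continuous on $[1,\infty)\times\R^3$. Assume that $w$ and $e:=iQ(w)-\D w$ satisfy
\begin{equation}\label{E:wbound}
\norm{w(t)}_{\infty,J}+\norm{e(t)}_{2,J}\le\Gamma t^{-3/2}\qquad(t\ge1).
\end{equation}
Let $f$ be the solution to \eqref{E:f} with $f(1)=e^{iA}\varphi$, where $\norm\varphi_{\mathcal FH^{1/2}}\le\Gamma$. Then there is $C=C(\Gamma)$ such that, for every $T\ge1$ and almost every $t\ge2T$,
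\begin{equation}\label{E:key}
\norm{f(t)}_3^3\ge\frac1{CT}\int_T^{2T}\norm{f(t')}_3^4\,dt'-CT^{-\alpha}.
\end{equation}
\end{proposition}

\begin{proof}
All implicit constants depend only on $\Gamma$. By Lemma \ref{L:L2}, $f$ is global and $\norm{f(t)}_2\lesssim1$. The solutions with data $e^{iA}\mathbf 1_{\{|x|\le R\}}\varphi$ converge to $f$ in $L^4_tL^3_x$, locally in time, as $R\to\infty$. So we may assume that $\varphi$ has compact support. Then $Jf\in C_tL^2$, and all sums below are finite. Define
\[
g(t):=f(t)-e^{itA}\mathbf 1_{\{|x|>t^{3/2}\}}\varphi,\qquad
\mathcal H(t):=\frac1{t^2}\Big(\norm{(Jg)^1}_2^2+\frac12\norm{(Jg)^2}_2^2\Big)-2P[g].
\]
We have $\mathcal H(1)\lesssim1$.

\smallskip\noindent\emph{Step 1. Decomposition on $[T,2T]$.}
Fix $T\ge1$ and put $I=[0,T/2]$. In Steps 1--3, the letters $f$, $g$, $w$, and $e$ stand for $f^T$, $g^T$, $w^T$, and $\kappa^4e^T$, and $Z=w+f$. By \eqref{E:pc},
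\[
\D f=i\kappa\{Q(f)+2B(w,f)\}+e,\qquad\D Z=i\kappa Q(Z),\qquad\norm w_{W^{1,\infty}}+\norm e_{H^1}\lesssim T^{-3/2},
\]
and $\mathcal H(t)=\kappa^{-4}K[g]-2\kappa^{-3}P[g]$.

Let $r$ be the transform of $e^{itA}\mathbf 1_{\{|x|>T^{3/2}\}}\varphi$. By \eqref{E:modulus}, $r$ is a free solution with spectrum in $\{|\xi|\ge T^{1/2}/2\}$, and
\begin{equation}\label{E:r}
\norm r_{\dot H^{1/2}}\lesssim T^{-1/2},\qquad\sum_N\norm{r_N}_2\lesssim T^{-3/4},\qquad\norm{g-(f-r)}_{H^1}\lesssim T^{-1/4}.
\end{equation}
Write $N'\sim N$ for $N/16\le N'\le16N$, and set
\[
\rho(s):=T^{-3/2}+\sum_N\norm{r_N}_6+\sum_{N'\sim N}N\norm{r_N}_6\norm{r_{N'}}_2 .
\]
The endpoint Strichartz estimate and \eqref{E:r} give
\begin{equation}\label{E:rho}
\norm\rho_{L^2(I)}\lesssim T^{-3/4}.
\end{equation}
We remove the interaction of $r$ with lower frequencies by setting
\[
\theta:=2\kappa\sum_N\Theta(r_N,Z_{\le N/32}),\qquad z:=f-r-\theta .
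\]
The $N$-th term of $\theta$ has frequency comparable to $N$, and \eqref{E:Theta} applies to it with $n=N$. Bernstein's inequality gives $\norm{Z_{\le N/32}}_\infty\lesssim N^{3/2}$ and $\norm{f_{\le N/32}}_3\lesssim N^{1/2}$. Therefore
\begin{equation}\label{E:theta}
\begin{aligned}
\norm\theta_{H^1}&\lesssim\Big(\sum_NN\norm{r_N}_2^2\Big)^{1/2}\lesssim T^{-1/2},\\
\norm\theta_{H^1}&\lesssim\sum_N\big(N^{-1/2}\norm{r_N}_6+N^{-1}\norm{r_N}_2\norm w_\infty\big)\lesssim\rho .
\end{aligned}
\end{equation}
In particular,
\begin{equation}\label{E:z}
\norm z_2\lesssim1,\qquad\norm{f-z}_3\lesssim T^{-1/2},\qquad\norm{g-z}_{H^1}\lesssim T^{-1/4}.
\end{equation}
We also have $\norm z_{L^2(I';L^6)}\lesssim1$ when $|I'|\le1$, by Lemma \ref{L:L2}.

\smallskip\noindent\emph{Step 2. The equation for $z$.}
Use \eqref{E:NF} and the identity $Q(r)=2\sum_NB(r_N,r_{\le N/32})+\sum_{N'\sim N}B(r_N,r_{N'})$. We find $\D z=i\kappa Q(z)+F$, where
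\begin{align*}
F={}&i\kappa B(\theta,2z+\theta)+2i\kappa B(w,z+\theta)+e-\frac{\kappa'}\kappa\theta+i\kappa\sum_{N'\sim N}B(r_N,r_{N'})\\
&+2i\kappa\sum_NB\big(r_N,(z+\theta+w)_{>N/32}\big)-2\kappa^2\sum_N\Theta\big(r_N,iQ(Z)_{\le N/32}\big).
\end{align*}
We claim that
\begin{equation}\label{E:F}
\norm F_{W^{1,3/2}+H^1}\lesssim\rho\,(1+\norm z_{H^1}).
\end{equation}
The first term of $F$ is bounded in $W^{1,3/2}$ by $\norm\theta_{H^1}\norm{2z+\theta}_{H^1}$, and \eqref{E:theta} applies. The next three terms are $O(T^{-3/2}(1+\norm z_{H^1}))$ in $H^1$. The fifth is $O(\rho)$ in $W^{1,3/2}$. For the sixth,
\begin{align*}
\norm{B(r_N,(z+\theta)_{>N/32})}_{W^{1,3/2}}&\lesssim\norm{r_N}_6\norm{z+\theta}_{H^1},\\
\norm{B(r_N,w_{>N/32})}_{H^1}&\lesssim\norm{r_N}_2\norm w_{W^{1,\infty}}.
\end{align*}
In the last term we split $Q(Z)$ into $Q(f)+2B(w,f)$ and $Q(w)$. By Bernstein's inequality, \eqref{E:z}, and $\norm z_3^2\lesssim\norm z_2\norm z_{H^1}$,
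\[
\norm{(Q(f)+2B(w,f))_{\le N/32}}_2\lesssim N^{1/2}(1+\norm f_3^2)\lesssim N^{1/2}(1+\norm z_{H^1}).
\]
So this part contributes $\sum_NN^{-1/2}\norm{r_N}_6(1+\norm z_{H^1})$ in $W^{1,3/2}$. The part $Q(w)$ contributes $T^{-3}\sum_NN^{-1}\norm{r_N}_2$ in $H^1$. This proves \eqref{E:F}.

For an interval $I'\subset I$, put $Y(I'):=1+\sup_{I'}\norm z_{H^1}$. Since $\norm{Q(z)}_{W^{1,3/2}}\lesssim\norm z_6\norm z_{H^1}$, the Strichartz estimate and \eqref{E:F} give $\norm z_{L^2(I';W^{1,6})}\lesssim Y(I')$ when $|I'|\le1$. Summing over unit intervals, we get, for any $I'\subset I$,
\begin{equation}\label{E:Str}
\norm z_{L^2(I';W^{1,6})}\lesssim T^{1/2}Y(I').
\end{equation}

\smallskip\noindent\emph{Step 3. Energy increments.}
The energy identity for $H^1$-solutions, which is justified by \eqref{E:Str} as in \cite{Oza}, reads
\[
\frac d{ds}(K[z]-2\kappa P[z])=-2\kappa'P[z]+\varepsilon,\qquad\varepsilon:=-2(Az+\kappa Q(z),F).
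\]
Both $W^{1,3/2}$ and $H^1$ embed into $L^3$. Hence
\[
|\varepsilon|\lesssim(\norm z_{W^{1,3}}+\norm z_{H^1}+\norm z_3^2)\norm F_{W^{1,3/2}+H^1},
\]
and so
\begin{equation}\label{E:eps}
\int_{I'}|\varepsilon|\,ds\lesssim T^{1/2}\norm\rho_{L^2(I')}Y(I')^2 .
\end{equation}
Let $h(s):=\kappa^{-4}K[z]-2\kappa^{-3}P[z]$. From $\kappa'=\kappa^3/2T$ we obtain
\begin{align}
(\kappa^3h)'&=-\frac\kappa{2T}K[z]+\kappa^{-1}\varepsilon,\label{E:h1}\\
h'&=-\frac2{T\kappa^2}\Big(K[z]-\frac32\kappa P[z]\Big)+\kappa^{-4}\varepsilon.\label{E:h2}
\end{align}
By the Gagliardo--Nirenberg inequality, $|P[z]|\lesssim K[z]^{3/4}$. Thus $1+\norm z_{H^1}^2\sim1+h_+$, where $h_+=\max(h,0)$, and the same is true for $g$ and $\mathcal H$.

In view of \eqref{E:rho}, we can split $I$ into $O(1)$ intervals on which $T^{1/2}\norm\rho_{L^2}$ is small. On each of them, \eqref{E:eps} and \eqref{E:h1} bound $Y^2$ by a constant times the value of $1+\norm z_{H^1}^2$ at the left endpoint. With \eqref{E:z}, this gives $Y(I)^2\lesssim1+\mathcal H(T)_+$. Consequently,
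\begin{equation}\label{E:err}
\int_I|\varepsilon|\,ds+\sup_I|h-\mathcal H|\lesssim T^{-1/4}(1+\mathcal H(T)_+).
\end{equation}
Integrating \eqref{E:h1}, we find, for $t\in[T,2T]$ and the corresponding $s$,
\begin{equation}\label{E:H1}
\Big(\frac tT\Big)^{3/2}\mathcal H(t)\le\mathcal H(T)-\frac1{2T}\int_0^sK[z]\,ds'+CT^{-1/4}(1+\mathcal H(T)_+).
\end{equation}

\smallskip\noindent\emph{Step 4. Conclusion.}
We return to the original variables. By \eqref{E:H1},
\[
\mathcal H(2^{j+1})_+\le2^{-3/2}(1+C2^{-j/4})\mathcal H(2^j)_++C2^{-j/4}\qquad(j\ge0).
\]
It follows that $\mathcal H(2^j)_+\lesssim2^{-j/4}$ and then, by \eqref{E:H1} again, $\mathcal H(t)\le Ct^{-1/4}$ for all $t\ge1$. In particular, $Y(I)\lesssim1$ for every $T\ge1$. Inserting $\norm z_3^4\lesssim K[z]$ and \eqref{E:z} into \eqref{E:H1}, we get
\begin{equation}\label{E:H2}
\mathcal H(2T)\le CT^{-1/4}-\frac1{CT}\int_T^{2T}\norm f_3^4\,dt'.
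\end{equation}

Since $W^{1,3/2}\subset L^2$, the bounds \eqref{E:rho}, \eqref{E:F}, and \eqref{E:Str} show that $z$ satisfies the hypothesis of Lemma \ref{L:virial}. That lemma, \eqref{E:h2}, and \eqref{E:err} yield $\mathcal H(t)\le\mathcal H(T)+CT^{-\alpha}$ for $t\in[T,2T]$. We use this with $2T,4T,\dots$ in place of $T$ and sum, to obtain
\begin{equation}\label{E:H3}
\mathcal H(t)\le\mathcal H(2T)+CT^{-\alpha}\qquad(t\ge2T).
\end{equation}
Finally, $\mathcal H(t)\ge-2P[g]\ge-C\norm{f(t)}_3^3-Ct^{-3/2}$ by \eqref{E:L3}. Combining this with \eqref{E:H2} and \eqref{E:H3}, we arrive at \eqref{E:key}.
\end{proof}

\section{Proof of Theorem \ref{T:dich}}\label{S:dich}

Let $Z$ be a solution with data in $\X$, and suppose first that $T_{\max}>1$. Put $\varphi_1=e^{-iA}Z(1)$, let $\norm{\varphi_1}_\X\le\Gamma$, and define
\[
w(t):=e^{itA}\mathbf 1_{\{|x|\le1\}}\varphi_1,\qquad\varphi:=\mathbf 1_{\{|x|>1\}}\varphi_1 .
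\]
The initial value of $w$ lies in $L^1$. So the dispersive estimate and \eqref{E:L3} give
\[
\norm w_{\infty,J}\lesssim\Gamma t^{-3/2},\qquad\norm w_3\lesssim\Gamma t^{-1/2},\qquad\norm{Jw}_2\lesssim\Gamma.
\]
Here $e=iQ(w)$, and $\norm e_{2,J}\lesssim\norm w_4^2+\norm w_\infty\norm{Jw}_2\lesssim\Gamma^2t^{-3/2}$. Thus the hypotheses of Proposition \ref{P:key} hold with a constant depending only on $\Gamma$.

The function $w+f$ belongs to $S([1,T])$ for every finite $T$ and agrees with $Z$ on $[1,T_{\max})$. If $T_{\max}$ were finite, then $Z$ would scatter by Proposition \ref{P:local} (3), which is absurd. Hence $T_{\max}=\infty$. By scaling, every solution exists for all $t\ge0$, and the assumption $T_{\max}>1$ is automatic.

Since $\norm{Z-f}_3\lesssim\Gamma t^{-1/2}$ and $\norm{Z(t)}_3$ is continuous for $t>0$, Proposition \ref{P:key} shows that
\begin{equation}\label{E:keyZ}
\inf_{t\ge2T}\norm{Z(t)}_3^3\ge\frac1{C(\Gamma)T}\int_T^{2T}\norm Z_3^4\,dt-C(\Gamma)T^{-\alpha}\qquad(T\ge1)
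\end{equation}
whenever $\norm{e^{-iA}Z(1)}_\X\le\Gamma$. If the right side is positive for some $T$, then $Z(0)\in\Bp$. Otherwise \eqref{E:decay} holds. Clearly the two cases exclude each other.

Next, let $Z(0)\in\Bp$ and put $\Gamma=\norm{e^{-iA}Z(1)}_\X+1$. Fix $T$ so large that the right side of \eqref{E:keyZ} is positive. By Proposition \ref{P:local} (4) on $[0,2T]$ and \eqref{E:L3}, it stays positive, with the same $\Gamma$ and $T$, for all data close to $Z(0)$ in $\X$. So $\Bp$ is open.

Finally, if $Z(0)\in\X\cap(H^1)^2$ has negative energy, then $2P[Z(t)]\ge-E[Z(0)]>0$ for all $t$. Hence $Z(0)\in\Bp$. \qed

\section{Generation of the second component}\label{S:beams}

Fix a real-valued $\phi\in C_c^\infty(\{|x|<1\})\setminus\{0\}$, and let
\[
\Phi(x):=\Lambda x_1+\tfrac14(x_1^2+2x_2^2+3x_3^2),\qquad\psi:=\frac{\phi^2}{|\nabla\Phi|^2},
\]
where the large constant $\Lambda$ is chosen in Lemma \ref{L:beam}. In this section, the implicit constants may depend on $\phi$ and $\Lambda$ but not on $n$ or $\epsilon$. Our goal is the following proposition.

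\begin{proposition}\label{P:gen}
For every sufficiently small $\epsilon>0$ there is $\beta_\epsilon\in(\mathcal FH^1)^2$ with
\begin{equation}\label{E:beta}
\norm{\beta_\epsilon-(0,\epsilon^2\psi)}_{\mathcal FH^1}\lesssim\epsilon^3
\end{equation}
such that the following holds. If $Z_0\in(\mathcal FH^1)^2$ and $Z_0+\beta_\epsilon\in\Bp$, then
\[
Z_0+(2\epsilon n\phi\cos(n\Phi),0)\in\Bp\qquad\text{for some }n\in\mathbb N.
\]
\end{proposition}

\subsection{A single beam}
For $n\ge2$, put $m_\pm(t):=n\prod_{k=1}^3|1\pm knt|^{-1/2}$. The three singularities of $m_-$ are distinct, so they are integrable. For $t\ge0$ we have
\begin{equation}\label{E:m}
m_+\le\min(n,m_-),\qquad\int_0^\infty m_-\,dt\lesssim1,\qquad m_-(t)\lesssim n^{-1/2}t^{-3/2}\quad(t\ge2/n).
\end{equation}
Take $\chi\in C_c^\infty(\{|\xi|<1/5\})$ equal to one for $|\xi|\le1/10$. Let $\Pi_\pm$ be the Fourier multiplier
\[
\diag\Big(\chi\Big(\frac{\xi}{\Lambda n}\mp\mathbf e_1\Big),\ \chi\Big(\frac{\xi}{2\Lambda n}\mp\mathbf e_1\Big)\Big),\qquad\mathbf e_1=(1,0,0).
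\]
It is bounded in $\norm\cdot_{p,J}$ and in $\mathcal FH^2$, uniformly in $n$.

\begin{lemma}\label{L:beam}
If $\Lambda$ is a sufficiently large absolute constant and $\epsilon$ is sufficiently small, then the solutions $w^\pm$ to \eqref{NLS} with the data $(\epsilon n\phi e^{\pm in\Phi},0)$ belong to $C([0,\infty);H^2)$ and satisfy
\[
\norm{w^\pm}_{2,J}\lesssim\epsilon n,\qquad\norm{w^\pm}_{\infty,J}\lesssim\epsilon m_\pm,\qquad\norm{(1-\Pi_\pm)w^\pm}_{2,J}\lesssim n^{-1}.
\]
\end{lemma}

\begin{proof}
Let $\nu=\pm n$, $m=m_\pm$, $\mathcal G=\diag(e^{i\nu\Phi},e^{2i\nu\Phi})$, and $p_k=1+k\nu t$. The one-dimensional lens formula
\[
e^{it\partial_x^2}(e^{ibx^2/4}f)(x)=p^{-1/2}e^{ibx^2/4p}(e^{i(t/p)\partial_x^2}f)(x/p),\qquad p=1+bt\ne0,
\]
holds with a suitable branch of $p^{-1/2}$. Together with the Galilean transform, it gives
\begin{equation}\label{E:lens}
(e^{itA}\mathcal GU)(x)=\gamma\diag(e^{i\vartheta},e^{2i\vartheta})\,(\mathcal EU)(X).
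\end{equation}
Here $\gamma=\prod_kp_k^{-1/2}$, the function $\vartheta(t,x)$ is real, $X_k=(x-2\nu\Lambda t\mathbf e_1)_k/p_k$, and
\[
\mathcal E(t)=\diag\big(e^{i\sum_k(t/p_k)\partial_k^2},\ e^{\frac i2\sum_k(t/p_k)\partial_k^2}\big).
\]
Note that $n|\gamma|=m$. Put $Q_\gamma:=\diag(\bar\gamma,\gamma)Q$. Then $w^\pm=ne^{itA}\mathcal GU(t)$ solves \eqref{NLS} with the given data if and only if
\begin{equation}\label{E:U}
U'=in\,\mathcal E^{-1}Q_\gamma(\mathcal EU),\qquad U(0)=(\epsilon\phi,0).
\end{equation}
This problem does not involve $\Lambda$.

The operator $\mathcal E$ is unitary on every $H^l$, so $\norm{U'}_{H^l}\lesssim_lm\norm U_{H^2}\norm U_{H^l}$ for $l\ge2$. By \eqref{E:m}, for small $\epsilon$ there is a global solution with $\norm U_{H^l}\lesssim_l\epsilon$ for all $l$. Applying $J$ to $w^\pm$ amounts to multiplying $U$ by $-i\diag(x/2,x)$. Hence \eqref{E:Leib} and Gronwall's inequality also give $\norm{\langle x\rangle^2U}_{H^2}\lesssim\epsilon$. In particular $w^\pm\in C_tH^2$. The first two estimates now follow from \eqref{E:lens} and $H^2\subset L^\infty$.

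For the third, we show that $U$ is almost compactly supported. Put
\[
\mathcal R(U):=\mathcal E^{-1}Q_\gamma(\mathcal EU)-Q_\gamma(U),\qquad\tau(t):=\max_k|t/p_k|.
\]
We have $\norm{(\mathcal E^{\pm1}-1)f}_{H^l}\lesssim\tau^{1/4}\norm f_{H^{l+1}}$. Therefore, for $l\ge2$ and $U,\widetilde U$ in a bounded subset of $H^{l+1}$,
\[
n\norm{\mathcal R(U)-\mathcal R(\widetilde U)}_{H^l}\lesssim m\tau^{1/4}\norm{U-\widetilde U}_{H^{l+1}},\qquad\text{and}\qquad\int_0^\infty m\tau^{1/4}dt\lesssim n^{-1/4}.
\]
Let $\chi_0$ be a smooth real function which is zero for $|x|\le1$ and one for $|x|\ge2$, and let $\chi_j(x)=\chi_0(6^{-j}x)$. Since $\mathcal E^{-1}Q_\gamma(\mathcal EU)=\mathcal G^{-1}e^{-itA}Q(e^{itA}\mathcal GU)$, \eqref{E:supp} shows that $\chi_{j+1}\mathcal R((1-\chi_j)U)=0$. Multiplying \eqref{E:U} by $\chi_{j+1}$, we get
\[
(\chi_{j+1}U)'=in\diag(\bar\gamma,\gamma)B(U,\chi_{j+1}U)+in\chi_{j+1}\big\{\mathcal R(U)-\mathcal R((1-\chi_j)U)\big\},
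\]
with zero initial value. By Gronwall's inequality,
\[
\sup_t\norm{\chi_{j+1}U}_{H^l}\lesssim_{j,l}n^{-1/4}\sup_t\norm{\chi_jU}_{H^{l+1}}.
\]
Sixteen iterations give $\norm{\chi_{16}U}_2\lesssim n^{-4}$.

Now fix $\Lambda$ so that $|\nabla\Phi-\Lambda\mathbf e_1|\le\Lambda/20$ for $|x|\le2\cdot6^{16}$. The function $(1-\chi_{16})U$ is supported in this ball and is bounded in every $H^l$. By non-stationary phase, $\norm{(1-\Pi_\pm)\mathcal G(1-\chi_{16})U}_2\lesssim n^{-4}$. Thus $(1-\Pi_\pm)\mathcal GU$ is $O(n^{-4})$ in $L^2$. It is $O(1)$ in $\mathcal FH^2$, and hence $O(n^{-2})$ in $\mathcal FH^1$. This is the third estimate.
\end{proof}

\subsection{Interaction of two beams}
The spectra of $\Pi_+w^+$ and $\Pi_-w^-$ satisfy the condition for \eqref{E:Theta}. Define
\[
\zeta_n:=2\Theta(\Pi_+w^+,\Pi_-w^-),\qquad w_n:=w^++w^-+\zeta_n,\qquad e_n:=iQ(w_n)-\D w_n .
\]

\begin{lemma}\label{L:two}
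We have
\begin{gather*}
\norm{\zeta_n}_{2,J}\lesssim\epsilon^2,\qquad\norm{\zeta_n}_{\infty,J}\lesssim\epsilon^2n^{-1}m_-,\\
\norm{w_n}_{\infty,J}\lesssim\epsilon m_-,\qquad\norm{e_n}_{2,J}\lesssim(\epsilon^3+n^{-1})m_-.
\end{gather*}
Moreover, $\zeta_n(0)\rightharpoonup(0,-\epsilon^2\psi)$ weakly in $\mathcal FH^1$ as $n\to\infty$.
\end{lemma}

\begin{proof}
The first three bounds follow from \eqref{E:Theta}, Lemma \ref{L:beam}, and $m_+\le\min(n,m_-)$. By \eqref{E:NF},
\begin{align*}
e_n={}&2iB((1-\Pi_+)w^+,w^-)+2iB(\Pi_+w^+,(1-\Pi_-)w^-)+iB(\zeta_n,2w^++2w^-+\zeta_n)\\
&-2\Theta(i\Pi_+Q(w^+),\Pi_-w^-)-2\Theta(\Pi_+w^+,i\Pi_-Q(w^-)).
\end{align*}
In the norm $\norm\cdot_{2,J}$, the first two terms are $O(n^{-1}m_-)$ and the third is $O(\epsilon^3m_-)$. Each of the last two is $O(n^{-2}\cdot\epsilon m_+\cdot\epsilon m_-\cdot\epsilon n)=O(\epsilon^3m_-)$.

At $t=0$ the second components of $w^\pm$ vanish, so the first component of $\zeta_n(0)$ is zero. We write the second component in the form \eqref{E:kernel}, including $\Pi_\pm$ in the kernel. For fixed $x$ and $y$,
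\[
e^{\mp in\Phi(x)}(\phi e^{\pm in\Phi})(x-y/n)\longrightarrow\phi(x)e^{\mp iy\cdot\nabla\Phi(x)}.
\]
By dominated convergence, the pointwise limit is obtained by evaluating the rescaled multiplier at $(\nabla\Phi(x),-\nabla\Phi(x))$, where the cut-offs equal one if $\phi(x)\ne0$. This limit is $-4\epsilon^2\phi^2/|2\nabla\Phi|^2=-\epsilon^2\psi$. Since $\zeta_n(0)$ is bounded in $\mathcal FH^1$, the convergence is also weak.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:gen}]
Fix a small $\epsilon$. By Lemma \ref{L:two}, the sequence
\[
-\zeta_n(0)+\int_0^\infty e^{-itA}e_n(t)\,dt
\]
is bounded in $\mathcal FH^1$. We restrict $n$ to a subsequence along which it converges weakly, and call the limit $\beta_\epsilon$. Then \eqref{E:beta} holds.

Let $Z_0$ be as in the statement. From now on, constants may depend on $Z_0$. The solution with the data $Z_0+(2\epsilon n\phi\cos(n\Phi),0)$ is $Z_n=w_n+f_n$, where
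\[
\D f_n=iQ(f_n)+2iB(w_n,f_n)+e_n,\qquad f_n(0)=Z_0-\zeta_n(0).
\]
By Lemmas \ref{L:L2} and \ref{L:two} and by \eqref{E:BL2}, on any bounded interval $[0,T]$ we have, uniformly in $n$,
\begin{equation}\label{E:fn}
\sup_t\norm{f_n}_{2,J}+\norm{f_n}_{L^2L^6}+\norm{Q(f_n)}_{L^{4/3}L^2}+\norm{\D f_n}_{L^1L^2}\lesssim_T1 .
\end{equation}

We claim that, for every $t>0$,
\begin{equation}\label{E:weak0}
\int_0^te^{-it'A}B(w_n,f_n)\,dt'\rightharpoonup0\qquad\text{weakly in }L^2.
\end{equation}
The sequence is bounded, so it suffices to test it against $\varphi$ with $\hat\varphi\in C_c^\infty$. The parts $\zeta_n$ and $(1-\Pi_\pm)w^\pm$ of $w_n$ contribute $O(1/n)$, since they are $O(1/n)$ in $L^1L^\infty$ and in $L^\infty L^2$, respectively. In $(B(\Pi_\pm w^\pm,f_n),e^{it'A}\varphi)$ the first factor has frequency $|\xi|\sim n$, while the output frequency is $O(1)$. For large $n$, all the denominators in $\Theta$ are then comparable to $n^2$. The Cauchy--Schwarz inequality on the Fourier side gives
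\[
|(\Theta(\Pi_\pm f,g),e^{it'A}\varphi)|\lesssim n^{-2}\norm f_2\norm g_2\norm{\hat\varphi}_1.
\]
So, by \eqref{E:NF}, the remaining contribution is at most
\[
C_\varphi n^{-2}\big(\norm{w^\pm}_{L^\infty L^2}+\norm{Q(w^\pm)}_{L^1L^2}\big)\big(\norm{f_n}_{L^\infty L^2}+\norm{\D f_n}_{L^1L^2}\big)\lesssim_{\varphi,t}n^{-1}.
\]
This proves \eqref{E:weak0}.

By \eqref{E:m}, $\norm{e_n}_{L^1([t,\infty);L^2)}\to0$ for each $t>0$. Thus the Duhamel formula gives
\[
e^{-itA}f_n(t)-i\int_0^te^{-it'A}Q(f_n)\,dt'\rightharpoonup Z_0+\beta_\epsilon\qquad(t>0).
\]
The integrals on the left are equicontinuous in $t$ by \eqref{E:fn}. Passing to a further subsequence, we may assume that $f_n(t)\rightharpoonup Z(t)$ in $L^2$ for every $t>0$. The bound on $Jf_n(t)$ shows that $f_n(t)$ is bounded in $H^1_{\mathrm{loc}}$, so the convergence is strong in $L^2_{\mathrm{loc}}$. Hence $Q(f_n)\rightharpoonup Q(Z)$ in $L^{4/3}([0,T];L^2)$ for every $T$. It follows that $Z$ is the solution to \eqref{NLS} with the data $Z_0+\beta_\epsilon\in\Bp$. By weak lower semicontinuity, there is $c_0>0$ such that
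\[
\liminf_{n\to\infty}\frac1T\int_T^{2T}\norm{f_n}_3^4\,dt\ge\frac1T\int_T^{2T}\norm Z_3^4\,dt\ge c_0
\]
for all large $T$.

By Lemma \ref{L:two}, \eqref{E:m}, and \eqref{E:fn}, Proposition \ref{P:key} applies to $w_n$ and $f_n$ with $\Gamma$ independent of $n$. We first choose $T$ and then $n$ so large that the right side of \eqref{E:key} is positive. For this $n$, we have $\norm{w_n(t)}_3\le\norm{w_n(t)}_2^{2/3}\norm{w_n(t)}_\infty^{1/3}\to0$ as $t\to\infty$. Therefore $Z_n$ does not satisfy \eqref{E:decay}, and $Z_n(0)\in\Bp$ by Theorem \ref{T:dich}.
\end{proof}

\section{Proof of Theorem \ref{T:finite} and Corollary \ref{C:min}}\label{S:final}

\begin{proof}[Proof of Theorem \ref{T:finite}]
(1) Since $\int\phi^2\psi\,dx>0$, we can fix $b>0$ such that
\[
E[(b\phi,b\psi)]=b^2K[(\phi,\psi)]-2b^3\int\phi^2\psi\,dx<0.
\]
By Theorem \ref{T:dich}, $(b\phi,b\psi)$ is an interior point of $\Bp$. For a large integer $k$, put $\epsilon=(b/k)^{1/2}$. Then \eqref{E:beta} gives $\norm{k\beta_\epsilon-(0,b\psi)}_\X\lesssim b\epsilon$. So we can fix $k$ with
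\[
(b\phi,0)+k\beta_\epsilon\in\Bp .
\]
We apply Proposition \ref{P:gen} $k$ times. Each application replaces one copy of $\beta_\epsilon$ by a pair of beams in the first component. In the end we obtain $(u_*,0)\in\Bp$, where
\[
u_*=\phi\Big(b+2\epsilon\sum_{j=1}^kn_j\cos(n_j\Phi)\Big)\in C_c^\infty(\R^3).
\]

(2) Let $Z=(u,v)$ be the solution with the data $(u_*,0)$, and let $v_0\in\FH$. By scaling, it suffices to show that $(u_*,(v_0)_{\{\mu\}})\in\Bp$ for all large $\mu$. Let $Z_\mu$ be the corresponding solution, and put
\[
q_\mu:=e^{\frac12it\Delta}(v_0)_{\{\mu\}},\qquad\widetilde Z_\mu:=Z+(0,q_\mu).
\]
For fixed $T$, the functions $\widetilde Z_\mu$ are bounded in $W([0,2T])$, and $\D\widetilde Z_\mu-iQ(\widetilde Z_\mu)=(-2iq_\mu\bar u,0)$. By Proposition \ref{P:local} (2) and scaling, for any $\tau\in(0,2T)$,
\[
\norm{q_\mu\bar u}_{N_1([0,2T])}\lesssim\norm{v_0}_{\FH}\norm u_{W_1([0,\tau])}+\norm{q_1}_{W_2([\mu^2\tau,\infty))}\norm u_{W_1([0,2T])}.
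\]
Letting $\mu\to\infty$ and then $\tau\to0$, we see that the left side tends to zero. Proposition \ref{P:local} (4) now gives
\[
\sup_{0\le t\le2T}\norm{e^{-itA}(Z_\mu-\widetilde Z_\mu)}_\X\longrightarrow0\qquad(\mu\to\infty).
\]
In particular, \eqref{E:keyZ} applies to $Z_\mu$ for large $\mu$, with $\Gamma=\norm{e^{-iA}Z(1)}_\X+\norm{v_0}_{\FH}+1$. By \eqref{E:L3},
\[
\limsup_{\mu\to\infty}\sup_{T\le t\le2T}\norm{Z_\mu(t)-Z(t)}_3\lesssim T^{-1/2}\norm{v_0}_{\FH}.
\]
Since $Z(0)\in\Bp$, we can fix $T$ so large that the right side of \eqref{E:keyZ} for $Z_\mu$ is positive for all large $\mu$. Then $Z_\mu(0)\in\Bp$.

The bound on $\ell_{v_0}$ follows from $\norm{(u_*)_{\{\lambda\}}}_{\FH}=\norm{u_*}_{\FH}$. Note that the proof of (2) works for any $u_0$ with $(u_0,0)\in\Bp$ in place of $u_*$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:min}]
Statement (1) follows from Theorems \ref{T:finite} and \ref{T:HM}.

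If $u_0$ attains $\ell_{v_0}$, then $(cu_0,v_0)\in\Sp$ for $0\le c<1$. As $\Bp$ is open and disjoint from $\Sp$, we have $(u_0,v_0)\notin\Bp$. So (2) follows from Theorem \ref{T:dich}.

For (3), take $\lambda$ as in Theorem \ref{T:finite} (2). The segment $\{(c(u_*)_{\{\lambda\}},v_0):0\le c\le1\}$ joins a point of $\Sp$ to a point of $\Bp$. These sets are open and disjoint, so the segment contains a point outside both. The solution with this datum does not scatter, and it satisfies \eqref{E:decay} by Theorem \ref{T:dich}.
\end{proof}

\end{document}
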